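# Infinitely many rotating black holes in (2+1) dimensional Einstein gravity with torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a massless self-interacting scalar field, non-minimally coupled to (2+1) dimensional Einstein gravity with torsion and a cosmological constant $\Lambda<0$. The rotating solutions of this model have so far been computed numerically. For the potential $\lambda_6\varphi^6$ we classify all non-extremal circularly symmetric black holes, with and without torsion. For $\lambda_6\ge\Lambda/512$ we prove that without torsion each scale-invariant boundary condition admits finitely many black holes of given mass and angular momentum. With torsion, exactly one such condition admits infinitely many. Every condition, including the Dirichlet one, plays this role for an unbounded sequence of couplings. Torsion also produces a logarithm in the fall-off of the scalar field, which a quartic interaction can cancel. For potentials with this interaction we obtain exact rotating black holes with torsion. The motion of test particles is also discussed.

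## I. Introduction

Self-interacting scalar fields are a standard means of testing how far a black hole is determined by its charges. In (2+1) dimensions the question is especially accessible, because the field equations of a rotating circularly symmetric space-time are ordinary differential equations.

Without torsion, exact black holes with a conformally coupled scalar field were found in Refs. [1,2], and a rotating version in Ref. [3]. For minimal coupling there are methods which produce a solution together with a potential supporting it [4,5]. Numerical solutions with mixed boundary conditions have been studied recently [6].

When the connection is varied independently, a non-minimally coupled scalar field generates torsion. Exact static solutions are known for a related four-dimensional model [7]. The (2+1) dimensional model was introduced in Ref. [8], and Kaya and Özçelik [9] added a polynomial self-interaction. For vanishing torsion and angular momentum, they found that their exact solution requires a $\varphi^6$ potential. They treated the rotating case by Runge–Kutta integration for one set of initial values.

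In this paper we analyze the model of Ref. [9] rigorously, and we classify its non-extremal black holes (Theorem 1). Our main result is that torsion changes their number at fixed charges from finite to infinite, for a distinguished boundary condition (Theorems 2–4). We also give exact rotating black holes with torsion (Theorem 5), and we examine circular orbits around the solutions.

Several of our tools are known. The reduction to one dimension goes back to Clément [10], the linear equation in Sec. III E is taken from Ref. [4], and scale-invariant boundary conditions with logarithms appear in Ref. [11]. Infinite multiplicity caused by spiralling around a singular solution is the mechanism of Joseph and Lundgren [12], which also occurs for singular nonlinearities [13]. Infinitely many vacuum black holes in six and seven dimensions were found in Ref. [14]. To our knowledge, the effect has not been found before in gravity with torsion.

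The paper is arranged as follows. Sec. II contains the field equations and the boundary conditions. The solutions are constructed and counted in Sec. III. Sec. IV treats test particles, and Sec. V gives the conclusions.

## II. Einstein gravity with torsion and a self-interacting scalar field

With $8\pi G=1$ and the non-minimal coupling $\xi=1/8$, the action of Ref. [9] is

$$S=\int d^3x\sqrt{-g}\,\Big(\tfrac12FR-\Lambda-\tfrac12(\partial\varphi)^2+V(\varphi)\Big),\qquad F=1-\frac{\varphi^2}{8}.\tag{1}$$

We take an even polynomial $V=\lambda_4\varphi^4+\lambda_6\varphi^6+\cdots$, and call $V=\lambda_6\varphi^6$ the *sextic model*. As in Ref. [9], $\alpha=1$ denotes the theory with torsion and $\alpha=0$ the theory without it.

Only the trace part of the torsion is sourced [8]. Hence

$$\Gamma^\rho_{\mu\nu}=\{^{\,\rho}_{\mu\nu}\}+\delta^\rho_\mu b_\nu-g_{\mu\nu}b^\rho,\qquad R=R(g)-4\nabla_\mu b^\mu-2b_\mu b^\mu .$$

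For $\alpha=1$, variation of $b_\mu$ gives $\partial_\mu F=Fb_\mu$. It follows that $F$ cannot pass through zero while the torsion is finite. In particular, the value $\varphi=10$ used in Ref. [9] cannot be joined regularly to $\varphi=0$. We work with $F>0$ for both values of $\alpha$.

We introduce $\hat g=F^2g$ and a field $\theta$ by

$$\varphi=\sqrt8\,\sin\theta\quad(\alpha=1,\ |\theta|<\pi/2),\qquad \varphi=\sqrt8\,\tanh\theta\quad(\alpha=0).$$

After $b_\mu$ is eliminated, the action becomes, up to a boundary term,

$$S=\int d^3x\sqrt{-\hat g}\,\Big(\tfrac12\hat R-4(\partial\theta)^2+P(\theta)\Big),\qquad P=\frac{V-\Lambda}{F^3}.\tag{2}$$

### A. The field equations

We write the stationary circularly symmetric metric as

$$F^2ds^2=d\ell^2+\gamma,\qquad \gamma=F^2\big(-v\,dt^2+2J\,dt\,d\phi+r^2d\phi^2\big),\tag{3}$$

where all functions depend on $\ell$. A dot denotes $d/d\ell$. Put $a=\sqrt{-\det\gamma}$, $H=\dot a/a$ and $K=\frac12\gamma^{-1}\dot\gamma$. The field equations are

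$$(aK)^{\displaystyle\cdot}=2Pa\,\mathbb 1,\qquad \det K=4\dot\theta^2+P,\qquad (a\dot\theta)^{\displaystyle\cdot}=-\tfrac18aP_\theta .\tag{4}$$

For the sextic model with $\alpha=1$, the second equation is Eq. (34) of Ref. [9].

The traceless matrix $\Sigma=a(2K-H\mathbb 1)$ is constant. Writing $\Sigma^2=C^2\mathbb 1$, we are left with

$$\ddot a=4Pa,\qquad \ddot\theta+H\dot\theta=-\tfrac18P_\theta,\qquad H^2=\frac{C^2}{a^2}+4\mathcal E,\qquad \mathcal E=4\dot\theta^2+P.\tag{5}$$

The first two equations preserve the third, and they give $\dot{\mathcal E}=-8H\dot\theta^2$.

If $\Lambda>0$, no solution with $a>0$ has $\varphi\to0$ as $\ell\to\infty$, because the first equation would make $a$ oscillate. We take $\Lambda<0$ and scale it to $\Lambda=-1$. With $\mu=512\lambda_6$, the sextic model has

$$P=\sec^6\theta+\mu\tan^6\theta\quad(\alpha=1),\qquad P=\cosh^6\theta+\mu\sinh^6\theta\quad(\alpha=0).\tag{6}$$

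In both cases $P_\theta$ has the sign of $\varphi(1+\mu\varphi^4/64)$.

We call $P$ *confining* if $P_\theta>0$ for $\theta>0$ and $P\to\infty$ at the ends of the range of $\theta$. The sextic model is confining exactly when $\mu\ge-1$, that is, when $\lambda_6\ge\Lambda/512$.

For $C>0$ and $H>0$ we use $s=\ln(a/C)$ as the radial variable, and a prime denotes $d/ds$. Eqs. (5) give $H^2(1-16\theta'^2)=4P+e^{-2s}$ and the single equation

$$\theta''+(1-16\theta'^2)\,\frac{4P\theta'+P_\theta/8}{4P+e^{-2s}}=0.\tag{7}$$

In terms of

$$X=-\theta',\qquad Y=\frac{4P}{4P+e^{-2s}},\qquad p=\frac{P_\theta}{32P},$$

it takes the autonomous form

$$\theta'=-X,\qquad X'=Y(1-16X^2)(p-X),\qquad Y'=2Y(1-Y)(1-16pX).\tag{8}$$

We shall use the unstable manifold theorem [15] in the following form. If an equilibrium has exactly one eigenvalue with positive real part, the orbits leaving it exponentially form a unique smooth curve. This curve is tangent to the eigenvector and depends continuously on parameters.

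### B. The boundary conditions

Suppose that $\theta,\theta'\to0$ as $s\to\infty$. Since $P_\theta/P=6\theta+(4\alpha-2+256\lambda_4)\theta^3+\cdots$, Eq. (7) reads

$$\theta''+\theta'+\tfrac3{16}\theta=G,\qquad G=16\theta'^3+3\theta\theta'^2-\big(\tfrac{2\alpha-1}{16}+8\lambda_4\big)\theta^3+\cdots.$$

The omitted terms are of fifth order, or contain $e^{-2s}$ times $\theta$ or $\theta'$. At $\theta'=-\theta/4$ the cubic part equals $-\varkappa\theta^3/8$, where

$$\varkappa=\alpha+64\lambda_4 .$$

We define

$$\mathcal A=\tfrac12(3\theta+4\theta')e^{s/4},\qquad \mathcal B=-\tfrac12(\theta+4\theta')e^{3s/4}-\tfrac14\varkappa(s-2)\mathcal A^3 .\tag{9}$$

These satisfy

$$\mathcal A'=2Ge^{s/4},\qquad \mathcal B'=-2Ge^{3s/4}-\tfrac14\varkappa\mathcal A^3-\tfrac34\varkappa(s-2)\mathcal A^2\mathcal A'.\tag{10}$$

Linear stability gives $|\theta|+|\theta'|=O(e^{-(1/4-\epsilon)s})$ for every $\epsilon>0$. By Eq. (10), $\mathcal A$ then converges and $|\theta|+|\theta'|=O(e^{-s/4})$. A second use of Eq. (10) gives $\mathcal B=O(s)$, so that $G=-\frac18\varkappa\mathcal A^3e^{-3s/4}+O(se^{-5s/4})$. Therefore $(\mathcal A,\mathcal B)$ has a limit $(A,B)$, and

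$$\theta=Ae^{-s/4}+\big(B+\tfrac14\varkappa A^3s\big)e^{-3s/4}+O(se^{-5s/4}).\tag{11}$$

For large $s$, the right sides of Eq. (10) are holomorphic in $(\mathcal A,\mathcal B)$. They are $O(se^{-s/2})$ uniformly on bounded sets, and they vanish at the origin. Gronwall's inequality and Liouville's formula then give three facts.

- The map from Cauchy data at fixed $s$ to $(A,B)$ is analytic and has an invertible derivative.
- The convergence to $(A,B)$ is locally uniform in the data and the couplings.
- $(A,B)=(0,0)$ only for $\theta\equiv0$.

The same holds if $e^{-2s}$ in Eq. (7) is replaced by $ce^{-2s}$ with $c\ge0$, and the dependence on $c$ is analytic.

A rescaling of the boundary metric shifts $s$. The combination that is unchanged is

$$k=\frac{B}{A^3}+\varkappa\ln|A| .\tag{12}$$

A *scale-invariant boundary condition* fixes $k\in\mathbb R\cup\{\infty\}$. Here $k=\infty$ stands for the Dirichlet condition $A=0$.

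Eq. (11) already shows an effect of torsion. If $\varkappa A\neq0$, then $\varphi$ has no Puiseux expansion in $a=F^2\sqrt{J^2+r^2v}$. Hence $v$, $J$ and $\varphi$ cannot all be algebraic functions of $r$. The sextic model has $\varkappa=\alpha$, so the exact solution of Ref. [9], for which $A\ne0$, has no algebraic counterpart with torsion and the same fall-off.

## III. Solutions

By a *black hole* we mean a solution (3) with $F>0$ that is smooth across a non-degenerate Killing horizon at $\ell=0$ and extends to $\ell=\infty$. At infinity we require $\varphi\to0$ and $\gamma/a\to-dt^2+d\phi^2$.

### A. Black holes with $\alpha=0$ and $\alpha=1$

At the horizon $a=0$, $\dot a>0$ and $\dot\theta=0$. The constraint in Eq. (5) gives $C=\dot a(0)>0$. With $\theta_h=\theta(0)$, the other two equations become

$$a=C\ell+4\int_0^\ell(\ell-l)Pa\,dl,\qquad \theta=\theta_h-\frac18\int_0^\ell\frac{dl}{a(l)}\int_0^l aP_\theta\,d\tilde l .$$

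For small $\ell$ these define a contraction for the pair $(a/\ell,\theta)$. There is thus a unique local solution, analytic in $\ell^2$ and $\theta_h$. The function $\theta(s)$ does not depend on $C$.

Let $\theta_m$ be the first positive zero of $P_\theta$, or the end of the range of $\theta$ if there is none. Take $|\theta_h|<\theta_m$. While $|\theta|<\theta_m$ we have $P\ge1$, hence $H>0$ and $P(\theta)\le\mathcal E\le P(\theta_h)$. Therefore $|\theta|\le|\theta_h|$, the solution is global, $H\ge2$ and $a\to\infty$.

LaSalle's invariance principle, applied to $(\theta,\dot\theta,C/a)$ with the decreasing function $\mathcal E$, gives $\theta,\dot\theta\to0$. For confining $P$, the same argument applies to any solution of Eq. (5) that starts with $H>0$ and $C^2\ge0$.

In the sextic model with $\mu<-1$ we must also consider $|\theta_h|\ge\theta_m$. For $\theta_h=\theta_m$ the field is constant. For $\theta_h>\theta_m$ it increases, because $(a\dot\theta)^{\displaystyle\cdot}>0$. Negative $\theta_h$ follows by symmetry. None of these solutions tends to zero.

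It remains to integrate $\gamma^{-1}\dot\gamma=H\mathbb 1+\Sigma/a$. The matrix $\gamma\Sigma$ is symmetric, so the two eigenvectors of $\Sigma$ are orthogonal in the boundary metric. They therefore define a boosted frame,

$$T=\frac{t-\Omega\phi}{\sqrt{1-\Omega^2}},\qquad \Phi=\frac{\phi-\Omega t}{\sqrt{1-\Omega^2}},\qquad|\Omega|<1 .$$

The timelike direction must be the one that degenerates at $\ell=0$. This gives

$$\gamma=a\Big(-\sqrt h\,dT^2+\frac{d\Phi^2}{\sqrt h}\Big),\qquad h=\exp\Big(-2C\int_\ell^\infty\frac{dl}{a}\Big).\tag{13}$$

Both $\gamma_{TT}/\ell^2$ and $\gamma_{\Phi\Phi}$ are non-zero and analytic in $\ell^2$. The horizon is thus regular, with angular velocity $\Omega$. Since $h<1$, the vector $\partial_\phi$ is spacelike outside it.

We define the mass and angular momentum by the radially conserved charges

$$M=\pi\Sigma^t{}_t=\pi C\,\frac{1+\Omega^2}{1-\Omega^2},\qquad \mathcal J=-\pi\Sigma^t{}_\phi=\frac{2\pi C\Omega}{1-\Omega^2}.$$

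For $\theta\equiv0$ these are the usual BTZ values. The map $(C,\Omega)\mapsto(M,\mathcal J)$ is a bijection onto the region $M>|\mathcal J|$. We have proved the following.

**Theorem 1.** *For each $|\theta_h|<\theta_m$ and $M>|\mathcal J|$ there is exactly one black hole. If $P$ is confining, or in the sextic model with any $\mu$, there are no others. In the sextic model the allowed horizon values are $\varphi_h^2<8$ for $\mu\ge-1$, and $\varphi_h^4<64/|\mu|$ for $\mu<-1$.*

The coefficients $A$ and $B$ are odd analytic functions of $\theta_h$ alone. Counting black holes with given $M$, $\mathcal J$ and $k$ therefore means counting the roots of $k(\theta_h)=k$. The count is the same if the temperature and $\Omega$ are prescribed instead, since at fixed $\theta_h$ the temperature is proportional to $\sqrt{C(1-\Omega^2)}$.

### B. Solutions with $\alpha=1$ and $\varphi_h^2\to8$

Let $P$ be confining and put $\delta=\pi/2-\theta$. Then $P$ is even in $\delta$, with a pole of order $n\in\{2,4,6\}$ at $\delta=0$. The sextic model has $n=6$ for $\mu>-1$ and $n=4$ for $\mu=-1$. The function $q=p\,\delta=n/32+O(\delta^2)$ is analytic in $\delta^2$.

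With $X=x\delta$ and $Y=y\delta^2$, Eq. (8) becomes

$$x'=y(1-16x^2\delta^2)(q-x\delta^2)-x^2,\qquad y'=2y(1-y\delta^2)(1-16qx)-2xy,\qquad \delta'=x\delta.\tag{14}$$

This system is regular on the invariant plane $\delta=0$, where

$$x'=\frac{n}{32}\,y-x^2,\qquad y'=y\,\big[2-(n+2)x\big].\tag{15}$$

**The singular solution.** Eq. (14) has an equilibrium at $\delta=0$, $x_*=2/(n+2)$, $y_*=32x_*^2/n$. Its eigenvalues are

$$x_*\quad\text{and}\quad x_*(-1\pm i\omega),\qquad\omega=\sqrt{n+1}.$$

By the symmetry $\delta\to-\delta$, its unstable curve has the form $\mathbf x_*(\delta)=(x_*,y_*)+O(\delta^2)$. The branch $\delta>0$ is a solution of Eq. (7) that starts at $F=0$. By Sec. III A it tends to $\theta=0$, with coefficients $(A_*,B_*)\ne(0,0)$. We denote its boundary condition by $k_*$.

**The limiting orbit.** The black hole with horizon value $\delta_h$ is the branch $y>0$ of the unstable curve of the equilibrium $(x,y,\delta)=(0,0,\delta_h)$, whose eigenvalues are $2,0,0$. As $\delta_h\to0$, it converges on compact segments to an orbit of Eq. (15).

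On this orbit $x>0$, because $x'>0$ at $x=0$. The variable $Z=(y/y_*)^{-1/(n+2)}$ satisfies $Z'/Z=x-x_*$ and

$$Z''+2x_*Z'+x_*^2\big(Z-Z^{-n-1}\big)=0 .$$

This is a damped oscillator in a single well which diverges at $Z=0$ and $Z=\infty$. Hence $Z\to1$, and the limiting orbit converges to $(x_*,y_*)$.

We parametrize it by $D=\exp\int_{-\infty}^s x\,ds$, which runs from $1$ to $\infty$. On a black hole orbit the same expression equals $\delta/\delta_h$.

**Passage near the focus.** We use $\sigma=\ln\delta$ as the variable. In suitable real linear coordinates, the difference $\Delta=(x,y)-\mathbf x_*(\delta)$ is a complex number obeying

$$\frac{d\Delta}{d\sigma}=(-1+i\omega)\Delta+O(\delta^2|\Delta|)+O(|\Delta|^2).\tag{16}$$

Fix a small $\delta_0=e^{\sigma_0}$. Once $|\Delta|$ is small, it decays at least like $e^{-\sigma/2}$ up to $\sigma=\sigma_0$.

The term $O(\delta^2)$ is integrable at $\sigma=-\infty$. The linear part of Eq. (16) therefore has a fundamental matrix $\Psi$ with $e^{(1-i\omega)\sigma}\Psi(\sigma)\to\mathbb 1$ as $\sigma\to-\infty$. Put $\Delta=\Psi\zeta$. Then $|d\zeta/d\sigma|\le\mathrm{const}\,|\Delta||\zeta|$. For any $\sigma_1<\sigma_0$ at which $|\Delta|$ is small, this gives

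$$|\zeta(\sigma_0)-\zeta(\sigma_1)|\le\mathrm{const}\,|\Delta(\sigma_1)|\,|\zeta(\sigma_1)|.\tag{17}$$

The same estimate applies to the deviation $\Delta^0(D)$ of the limiting orbit from the focus. It shows that $D^{1-i\omega}\Delta^0(D)\to\zeta_0\neq0$ as $D\to\infty$.

Now choose $\sigma_1=\ln(D\delta_h)$ with $D$ large and fixed. As $\delta_h\to0$,

$$\Delta(\sigma_1)\to\Delta^0(D),\qquad \delta_h^{-1+i\omega}\zeta(\sigma_1)\to D^{1-i\omega}\Delta^0(D).$$

Letting first $\delta_h\to0$ and then $D\to\infty$ in Eq. (17), we find

$$\zeta(\sigma_0)=\zeta_0\,\delta_h^{1-i\omega}+o(\delta_h).$$

The surface $\delta=\delta_0$ is transverse to the flow, so by Sec. II B the pair $(A,B)$ gives local coordinates on it. Consequently

$$(A,B)=(A_*,B_*)+\mathcal M\big[\delta_h^{1-i\omega}\big]+o(\delta_h),\tag{18}$$

where $\mathcal M:\mathbb C\to\mathbb R^2$ is an invertible real linear map. The black holes thus spiral around the singular solution.

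**Counting the roots.** Let $\mathcal K=k-k_*$ if $A_*\neq0$, and $\mathcal K=A$ if $A_*=0$. In both cases $\mathcal K$ has a non-zero gradient at $(A_*,B_*)$. Eq. (18) gives

$$\mathcal K=c_1\delta_h\big[\cos(\omega\ln\delta_h+c_2)+o(1)\big],\qquad c_1\neq0 .\tag{19}$$

Hence $\mathcal K$ changes sign infinitely often. It has roots $\delta_j$ with $\omega\ln\delta_j=\mathrm{const}-\pi j+o(1)$. Any finite number of these crossings persists for $k$ close to $k_*$.

For $k\ne k_*$, the roots stay away from $\theta_h=\pi/2$. They cannot accumulate at a point of $(0,\pi/2)$. Otherwise analytic continuation would keep $k(\theta_h)$ constant up to $\pi/2$, since a finite value cannot persist up to a zero of $A$, where $B\neq0$.

Nor can they accumulate at $\theta_h=0$. If $\varkappa=0$ or $k=\infty$, the condition is analytic there and does not hold identically. In the remaining case, the meromorphic function $B/A^3$ cannot compensate the logarithm in Eq. (12).

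**Theorem 2.** *Let $\alpha=1$, let $P$ be confining, and fix $M>|\mathcal J|$. Exactly one scale-invariant boundary condition, $k=k_*$, admits infinitely many black holes with these charges. They include a sequence whose horizon values $F_j=1-\varphi_{h,j}^2/8$ satisfy*

$$\lim_{j\to\infty}\frac{F_{j+1}}{F_j}=e^{-2\pi/\sqrt{n+1}} .$$

*The number of black holes tends to infinity as $k\to k_*$. In the sextic model with $\lambda_6>\Lambda/512$, the limit is $e^{-2\pi/\sqrt7}$ for every coupling.*

### C. Solutions with $\alpha=1$ and a prescribed boundary condition

We now show that in the sextic model $k_*(\mu)$ takes every value.

For $\mu>0$, a shift of $s$ allows us to replace $P$ in Eq. (7) by $\tan^6\theta+\epsilon\sec^6\theta$, with $\epsilon=1/\mu$. The singular solution exists and depends continuously on $\epsilon\ge0$. At $\epsilon=0$ it is still global, because $\mathcal E$ decreases and $\dot a\ge C$.

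At $\epsilon=0$ and $\theta>0$ we have

$$p=\frac{3}{8\sin2\theta}\ge\frac38,\qquad |X|<\frac14,$$

so $X$ increases by Eq. (8). Suppose that $\theta>0$ for all large $s$. If $X$ ever becomes positive, then $\theta$ reaches zero at a finite $s$, which is a contradiction. Thus $X\le0$ and $\theta$ does not decrease. But then $Y$ and $1-16X^2$ are bounded below by positive constants, and so is $X'$. This contradicts $X\le0$.

The same argument excludes $\theta<0$ for all large $s$. Hence $\theta$ has infinitely many zeros at $\epsilon=0$. They are simple, by uniqueness for Eq. (7). It follows that the number of zeros of the singular solution tends to infinity as $\mu\to\infty$.

Let $\Theta$ be the continuous polar angle of $(\theta,X)$, taken in $(0,\pi/2)$ near $F=0$. At each zero of $\theta$ we have $\Theta'=1$. After $j$ zeros, therefore, $\Theta>(j-\frac12)\pi$.

By Eq. (9), $(\mathcal A,\mathcal B)$ is obtained from $(\theta,X)$ by three maps:

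1. the matrix $\begin{pmatrix}3/2&-2\\-1/2&2\end{pmatrix}$, whose eigenvalues are positive;
2. a positive diagonal rescaling;
3. a shear which preserves the first component and fixes the vertical axis.

None of them sends a non-zero vector to a negative multiple of itself. Each thus changes the polar angle by a continuous amount of modulus less than $\pi$. The convergence to $(A_*,B_*)\neq(0,0)$ is locally uniform in $\mu$. Hence the polar angle of $(A_*,B_*)$ is a continuous function of $\mu\in(-1,\infty)$ which tends to infinity.

The point $(A_*,B_*)$ therefore crosses the half-plane $A>0$, from the negative to the positive $B$ axis, infinitely many times. On each crossing $k_*$ runs from $-\infty$ to $+\infty$ by Eq. (12), and at its ends $A_*=0$.

**Theorem 3.** *For every $k\in\mathbb R\cup\{\infty\}$ there is a sequence of couplings $\lambda_6\to\infty$ at which the sextic model with torsion has infinitely many black holes with boundary condition $k$, for each $M>|\mathcal J|$.*

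### D. Solutions with $\alpha=0$

Consider the sextic model without torsion, with $\mu\ge-1$. Now $\theta_h$ ranges over $\mathbb R$, and $p$ is analytic in $e^{-2\theta}$ for large $\theta$. Its limit is $p_\infty=3/16$ for $\mu>-1$ and $p_\infty=1/8$ for $\mu=-1$.

We put $\eta=1-Y$ and use $-\theta$ as the evolution variable. Eq. (8) gives

$$-\frac{dX}{d\theta}=(1-\eta)\frac{(1-16X^2)(p-X)}{X},\qquad -\frac{d\eta}{d\theta}=-2\eta(1-\eta)\frac{1-16pX}{X}.$$

The equilibrium $(X,\eta,e^{-2\theta})=(p_\infty,0,0)$ has the *real* eigenvalues $-\kappa$, $-2\kappa$ and $2$, where $\kappa=(1-16p_\infty^2)/p_\infty>0$.

Its unstable curve, $X=X_0(\theta)$ and $\eta=0$, solves Eq. (7) with the term $e^{-2s}$ omitted. By Sec. III A it tends to $\theta=0$, with coefficients $(A_0,B_0)\neq(0,0)$. Put $\chi=X_0-X$. Where $|\chi|$, $\eta$ and $e^{-2\theta}$ are at most a small $\epsilon$,

$$-\frac{d\chi}{d\theta}=-\big(\kappa+O(\epsilon)\big)\chi+O(\epsilon)\eta,\qquad -\frac{d\eta}{d\theta}=-\big(2\kappa+O(\epsilon)\big)\eta .$$

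The region $0<\eta<\chi<\epsilon$ is therefore invariant down to the value $\theta_0$ given by $e^{-2\theta_0}=\epsilon$. Inside it, $\chi$ and $\eta/\chi$ decay exponentially.

As $\theta_h\to\infty$, the black hole orbit converges on compact segments to the orbit of Eq. (8) with $p=p_\infty$ which leaves $X=Y=0$. On that orbit $X$ increases to $p_\infty$ and $Y\to1$. The two decay rates then give $\eta/\chi\to0$.

Hence, for large $\theta_h$, the black hole enters the invariant region at a bounded value of $\theta_h-\theta$. At $\theta=\theta_0$ it satisfies

$$\chi>0,\qquad \chi\to0,\qquad \eta/\chi\to0\qquad(\theta_h\to\infty).\tag{20}$$

Since $\varkappa=0$, a boundary condition is the zero set of $\mathcal K=B-kA^3$ or of $\mathcal K=A$. This set is invariant under shifts of $s$. We put $s=0$ at $\theta=\theta_0$, which replaces $e^{-2s}$ by $ce^{-2s}$ with $c=4P(\theta_0)\eta/(1-\eta)$. Then $\mathcal K$ is a smooth function of $(X,\eta)$ up to $\eta=0$. There are two cases.

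- If $\mathcal K(A_0,B_0)\neq0$, then $\mathcal K\ne0$ for large $\theta_h$, by Eq. (20).
- If $\mathcal K(A_0,B_0)=0$, then at $\eta=0$ the regular curve $\mathcal K=0$ is the orbit $X_0(\theta)$ itself, which is transverse to $\theta=\theta_0$. Hence $\partial_X\mathcal K\neq0$, and Eq. (20) gives $\mathcal K=-\chi\,(\partial_X\mathcal K+o(1))\neq0$.

In both cases the roots lie in a bounded interval of $\theta_h$. They are zeros of a non-trivial analytic function, so they are finite in number.

**Theorem 4.** *In the sextic model without torsion, with $\lambda_6\ge\Lambda/512$, every scale-invariant boundary condition admits only finitely many black holes with given $M$ and $\mathcal J$.*

### E. Exact solutions with $J\neq0$ and $\alpha=1$

By Sec. II B, an algebraic solution with torsion and $A\neq0$ requires $\lambda_4=-1/64$. We now construct such solutions.

Following Ref. [4], we write $\gamma=-f\,dT^2+\tilde f\,d\Phi^2$ and $d\rho=\sqrt{f\tilde f}\,d\ell$. The first two equations in (4) are equivalent to

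$$f_{\rho\rho}+16\theta_\rho^2f=0,\qquad \tilde f_{\rho\rho}+16\theta_\rho^2\tilde f=0,\qquad P=\tfrac14f_\rho\tilde f_\rho-4\theta_\rho^2f\tilde f .\tag{21}$$

The scalar equation follows from the Bianchi identity where $\theta_\rho\neq0$.

Put $u=\varphi^2/8=1-F$ and choose $d\rho=-F^2u^{-3}du$. Then $4\theta_\rho^2=u^5/F^5$. Define

$$f_\nu=u^{-2}-\nu(6-8u+3u^2)=(1-\nu)f_0+\nu f_1,\qquad f_0=u^{-2},\qquad f_1=\frac{F^3(1+3u)}{u^2}.$$

We have $\partial_\rho f_0=2/F^2$ and $\partial_\rho f_1=2(1+2u+3u^2)$. One more differentiation shows that every $f_\nu$ solves the linear equation in (21). The pair $(f_1,f_\nu)$ gives

$$P=(1-\nu)\frac{1+u}{F^2}+\nu\,(1+3u+5u^2+9u^3+18u^4).\tag{22}$$

The corresponding $V=F^3P-1$ is a polynomial without a mass term,

$$V=-u^2+\nu u^3\,(2+3u-32u^2+45u^3-18u^4).\tag{23}$$

For either ordering of the pair, $a^{-1/4}\propto u^{1/2}(1+O(u^2))$. With $z=Ae^{-s/4}$ this gives $\theta=\arcsin\sqrt u=z+z^3/6+O(z^5)$, so that $k=1/6$.

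a) For $\nu>1$ we take $f=f_\nu$ and $\tilde f=f_1$. Rescaling $T$ and $\Phi$ by $\sqrt m$, with $m>0$, we obtain

$$ds^2=\frac{m}{F^2}\big(-f_\nu\,dT^2+f_1\,d\Phi^2\big)+\frac{du^2}{u^4F(1+3u)f_\nu},\qquad \varphi=\sqrt{8u},\qquad b_\mu dx^\mu=-\frac{du}{F}.\tag{24}$$

The rotation function in Eq. (3) is

$$J=-\frac{m\Omega(\nu-1)}{1-\Omega^2}\,\frac{6-8u+3u^2}{F^2},$$

and $C=6m(\nu-1)$.

The function $F^3(1+3u)$ has derivative $-12uF^2$ and decreases from $1$ to $0$ on $[0,1]$. There is therefore exactly one horizon in this interval, where $F^3(1+3u)=1-1/\nu$, and it is non-degenerate. Infinity is at $u=0$. The torsion diverges at $u=1$, behind the horizon.

b) For $0\le\nu<1$ the function (22) is confining, with $n=4$. We take $f=f_1$ and $\tilde f=f_\nu$, for which $C=6(1-\nu)$. As $u\to1$,

$$a^2\simeq4(1-\nu)\delta^6,\qquad P\simeq2(1-\nu)\delta^{-4}.$$

Hence $(x,y)\to(1/3,\,8/9)=(x_*,y_*)$. This is the singular solution of Sec. III B in closed form, and so $k_*=1/6$.

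**Theorem 5.** *Let $\alpha=1$ and $\Lambda=-1$, and let $V$ be given by Eq. (23). For $\nu>1$, Eq. (24) is an exact rotating black hole with torsion, with arbitrary $M>|\mathcal J|$. For $0\le\nu<1$, which includes $V=-\varphi^4/64$, the boundary condition $k=1/6$ admits infinitely many black holes for each $M>|\mathcal J|$.*

## IV. The equations of motion

As in Ref. [9], test particles follow the geodesics of $g$, with $\varepsilon=1$ for massive and $\varepsilon=0$ for massless particles. Let $-E$ and $L$ be the conserved momenta conjugate to $T$ and $\Phi$. Eq. (13) gives

$$\frac{a\sqrt h}{F^4}\Big(\frac{d\ell}{d\tau}\Big)^2=E^2-\mathbb V^2,\qquad \mathbb V^2=hL^2+\varepsilon^2N^2,\qquad N^2=\frac{a\sqrt h}{F^2}.$$

a) For massless particles, $\dot h>0$ implies that $\mathbb V$ has no critical point when $L\ne0$. Particles with $L=0$ never stop moving radially. Thus no black hole of Sec. III has a circular null orbit in its exterior.

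b) For massive particles, circular orbits are absent if $\dot N>0$. For the black holes of Theorem 1, Eq. (5) gives

$$\frac{\dot N}{N}=\frac12\Big(H+\frac Ca\Big)-\frac{\dot F}{F}>2|\dot\theta|-\frac{|\dot F|}{F}.$$

Here $|\dot F|/F$ equals $2|\dot\theta\tanh\theta|$ for $\alpha=0$ and $2|\dot\theta\tan\theta|$ for $\alpha=1$. Circular timelike orbits are therefore excluded for all of these black holes without torsion. With torsion they are excluded when $|\varphi_h|\le2$.

For the exact solution (24),

$$\frac{dN^2}{du}=-\frac{2m}{u^3}\Big[\nu(1+u)-\frac{(\nu-1)(1-2u)}{F^3}\Big].$$

Outside the horizon $(\nu-1)/F^3<\nu(1+3u)$, and $(1+3u)(1-2u)<1+u$. The bracket is thus positive, and there is no circular orbit for any $\nu>1$. The stable orbits reported in Ref. [9] belong to solutions with $\Lambda>0$, which are not black holes in the present sense.

## V. Conclusions

We have classified the non-extremal rotating black holes of the sextic model, with and without torsion. The two theories differ qualitatively, because torsion places $F=0$ at a finite value of the Einstein frame field $\theta$.

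For $\lambda_6\ge\Lambda/512$, the black holes with torsion spiral around a singular solution, and one boundary condition admits infinitely many of them with the same charges. Without torsion the corresponding equilibrium is a node, and the number is always finite.

Torsion also changes the condition for algebraic solutions with slow fall-off, which now requires a quartic interaction. With this interaction we have found exact rotating black holes, and potentials for which the exceptional boundary condition is known explicitly.

We have not computed $k_*$ in closed form for the sextic model. Extremal horizons, the multiplicity for $\lambda_6<\Lambda/512$ and dynamical stability are not treated here.

## References

[1] C. Martínez and J. Zanelli, Phys. Rev. D **54**, 3830 (1996).

[2] M. Henneaux, C. Martínez, R. Troncoso and J. Zanelli, Phys. Rev. D **65**, 104007 (2002).

[3] F. Correa, A. Faúndez and C. Martínez, arXiv:1211.4878.

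[4] J. Aparício, D. Grumiller, E. Lopez, I. Papadimitriou and S. Stricker, arXiv:1212.3609.

[5] Z.-Y. Fan and B. Chen, arXiv:1512.09145.

[6] Ó. J. C. Dias, D. Sola Gil and J. E. Santos, arXiv:2605.04145.

[7] L. Avilés, O. Valdivia, R. Véliz and C. Vera, arXiv:2605.26360.

[8] H. T. Özçelik, R. Kaya and M. Hortaçsu, arXiv:1611.07496.

[9] R. Kaya and H. T. Özçelik, arXiv:2310.12237.

[10] G. Clément, Class. Quantum Grav. **10**, L49 (1993).

[11] M. Henneaux, C. Martínez, R. Troncoso and J. Zanelli, arXiv:hep-th/0603185.

[12] D. D. Joseph and T. S. Lundgren, Arch. Rational Mech. Anal. **49**, 241 (1973).

[13] Z. Guo and J. Wei, J. London Math. Soc. **78**, 21 (2008).

[14] G. T. Horowitz, D. Wang and X. Ye, arXiv:2206.08944.

[15] C. Chicone, *Ordinary Differential Equations with Applications*, 2nd ed. (Springer, New York, 2006), Chap. 4.
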